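# A SHORT PROOF OF THE CONVERGENCE OF THE ZETA FUNCTION FOR CERTAIN PREHOMOGENEOUS VECTOR SPACES

Claude

*Autonomous unpublished manuscript*

**Introduction**

Let $k$ be a number field with adele ring $\mathbb A$. Consider an irreducible prehomogeneous vector space $(\overline G,V)$ over $k$, with relative invariant $P$ and associated character $\chi$. Write $V^{\rm ss}$ for the locus $P\neq0$. Let $L_0\subset V_k^{\rm ss}$ consist of the points whose connected stabilizer in $\overline G$ has no non-trivial character defined over $k$. The zeta function attached to a Schwartz–Bruhat function $\Phi$ on $V_{\mathbb A}$ is

$$Z(\Phi,s)=\int_{\overline G_{\mathbb A}/\overline G_k}|\chi(g)|^{s/\deg P}\sum_{x\in L_0}\Phi(gx)\,dg,$$

and $Z_+(\Phi,s)$ is the part of this integral where $|\chi(g)|\ge1$.

Convergence for $\mathrm{Re}(s)\gg0$ was established by F. Sato [6] under a semi-simplicity assumption on the stabilizer, and by Ying [9] for some spaces with $L_0\ne V_k^{\rm ss}$. Yukie [11] treated the following four spaces, where $\overline G=G/\widetilde T$ and $\widetilde T$ is the kernel of the action:

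(1) $G=\mathrm{GL}(2)\times\mathrm{GL}(2)\times\mathrm{GL}(2)$, $V=k^2\otimes k^2\otimes k^2$,

(2) $G=\mathrm{GL}(3)\times\mathrm{GL}(3)\times\mathrm{GL}(2)$, $V=k^3\otimes k^3\otimes k^2$,

(3) $G=\mathrm{GL}(4)\times\mathrm{GL}(2)$, $V=\wedge^2k^4\otimes k^2$,

(4) $G=\mathrm{GL}(6)\times\mathrm{GL}(2)$, $V=\wedge^2k^6\otimes k^2$.

Wright and Yukie [8] label them $D_4,E_6,D_5,E_7$. In this paper we give a short proof of Yukie's theorem: $Z(\Phi,s)$ converges for large $\mathrm{Re}(s)$, and $Z_+(\Phi,s)$ is entire. The proof treats the four spaces together and gives the range $\mathrm{Re}(s)>\dim V$. Like the original proof, it bounds the incomplete theta series pointwise on a Siegel set, which is what the application of Shintani's lemma in [10] requires.

Yukie divides $L_0$ according to the vanishing of coordinates and finds suitable combinations of weights for each piece. In case (4) there are sixteen pieces, many of them subdivided further. Saito [5] later proved a general convergence theorem by a different method. The closest work to ours is that of Finis and Lapid [2], who carry out Yukie's approach for all reductive regular prehomogeneous vector spaces. They prove a non-negativity statement for the sets of weights supporting points of the open orbit. To make it strict, they introduce special and exceptional subspaces, relate the exceptional ones to isotropic points, and prove a positivity property for the others. Their theorem is more general than ours and already contains the range $\mathrm{Re}(s)>\dim V$.

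Our contribution is a simpler proof. Instead of fixing a set of coordinates and searching for a combination of weights, we fix the direction $H$ in which the group element goes to infinity. The tangent map of the orbit, filtered by the eigenvalues of $H$, then gives a family of surjections. The integral of the dimensions of their kernels is exactly the saving needed in the estimate. In the critical directions, a zero saving would produce a rational character of the stabilizer. Thus the convergence proof needs no tables of weights, no special subspaces, no analysis of cones, and no computation of stabilizers.

The inequality $\nu\ge0$ in Proposition (2.5) is a counterpart of the non-negativity statement of Finis and Lapid, and the idea of deriving such an inequality uniformly from the openness of the orbit is theirs. The function $\mu$ is, up to sign, the Hilbert–Mumford function, and expressing sums of weights through filtrations is a familiar device in geometric invariant theory [4]. The lattice point estimate is of the kind used by Weil [7] and Yukie [10].

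Convergence is proved in §2, where the only outside input of substance is reduction theory. In §3 we recover Yukie's additional assertion that $L_0$ is the set of $k$-stable points in cases (1), (2).

## §1 Preliminaries

Put $n=\dim V$ and $D=[k:\mathbb Q]$, and fix an embedding $k\subset\mathbb C$. Let $\mathfrak g$ be the Lie algebra of $G_{\mathbb C}$. Let $G_x$ be the stabilizer of $x$ in $G$, with identity component $G_x^0$ and complex Lie algebra $\mathfrak g_x$. For real $a$, put $a^+=\max(a,0)$.

A point $x\in V$ is a pencil $M_x(v)=v_1x_1+v_2x_2$. In cases (1), (2), the $x_i$ are $d\times d$ matrices with $d=2,3$. The action replaces $M_x(v)$ by $g_1M_x(vg_3)\,{}^tg_2$, and $F_x(v)=\det M_x(v)$. In cases (3), (4), the $x_i$ are alternating $2d\times2d$ matrices with $d=2,3$. The action replaces $M_x(v)$ by $g_1M_x(vg_2)\,{}^tg_1$, and $F_x(v)$ is the Pfaffian of $M_x(v)$. In every case $P(x)$ is the discriminant of the binary form $F_x$ of degree $d$.

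The following fact is classical. We include its proof because it is the only use of the shape of $V$ in the convergence argument.

**Lemma (1.1)** *The set $V^{\rm ss}_{\mathbb C}$ is a single $G_{\mathbb C}$-orbit. In particular, $\mathfrak gx=V_{\mathbb C}$ whenever $P(x)\neq0$.*

*Proof.* Since $\mathrm{GL}(2)$ is triply transitive on $\mathbb P^1$, we may take $F_x$ to be a non-zero multiple of $\prod_{j=1}^d(v_1+jv_2)$. Then $x_1$ is invertible and $A=x_1^{-1}x_2$ has eigenvalues $1,\dots,d$. In cases (1), (2) these are simple, so $x$ is equivalent to $(I,\mathrm{diag}(1,\dots,d))$.

In cases (3), (4) each eigenvalue has multiplicity two, and $A$ is self-adjoint for the symplectic form $x_1$. Its generalized eigenspaces are therefore planes, mutually orthogonal for both $x_1$ and $x_2$. Alternating forms on a plane are proportional, so $M_x(v)$ is equivalent to $\bigoplus_j(v_1+jv_2)\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

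Finally, $\mathfrak gx$ is the tangent space of the orbit, and the orbit is open.

Q.E.D.

For $\lambda>0$, let $\underline\lambda$ be the idele equal to $\lambda^{1/D}$ at the infinite places and to $1$ at the finite places. Let $G^0_{\mathbb A}\subset G_{\mathbb A}$ be the subgroup on which the determinant of each factor has adelic absolute value $1$.

The group $\widetilde T$ is a split central torus. Hence $\overline G_{\mathbb A}/\overline G_k=G_{\mathbb A}/\widetilde T_{\mathbb A}G_k$, and this is the quotient of $\mathbb R_+\times G^0_{\mathbb A}/G_k$ by the compact group $(\widetilde T_{\mathbb A}\cap G^0_{\mathbb A})/\widetilde T_k$. With suitably normalized measures,

$$Z(\Phi,s)=\int_0^\infty\lambda^s\int_{G^0_{\mathbb A}/G_k}\sum_{x\in L_0}\Phi(\underline\lambda gx)\,dg\,\frac{d\lambda}{\lambda},\tag{1.2}$$

and $Z_+(\Phi,s)$ is the part with $\lambda\ge1$.

Let $\mathfrak t\subset\mathfrak g$ be the real vector space of tuples $H=(H_p)$, where $H_p=\mathrm{diag}(H_{p1},H_{p2},\dots)$ is a real traceless matrix in the $p$-th factor. Let $\mathfrak t_+$ be the chamber where $H_{p1}\ge H_{p2}\ge\cdots$ for all $p$. Let $t(H)\in G^0_{\mathbb A}$ be the diagonal element with entries $\underline{e^{H_{pj}}}$. The function

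$$r(H)=\sum_p\sum_{j<l}|H_{pj}-H_{pl}|$$

is a norm on $\mathfrak t$. On $\mathfrak t_+$ it equals $2\rho$, the sum of the positive roots.

We use reduction theory [1], [3], together with the Iwasawa formula for Haar measure, in the following standard form. There is a compact set $\Omega\subset G^0_{\mathbb A}$ with $G^0_{\mathbb A}=\Omega\,t(\mathfrak t_+)G_k$ such that

$$\int_{G^0_{\mathbb A}/G_k}f(g)\,dg\ll\int_{\mathfrak t_+}\varphi(H)e^{-r(H)}\,dH\tag{1.3}$$

whenever $f,\varphi\ge0$ are measurable and $f(\omega t(H))\le\varphi(H)$ for all $\omega\in\Omega$, $H\in\mathfrak t_+$.

As coordinates $z_1,\dots,z_n$ on $V$ we take the independent entries of the two matrices. An element $H\in\mathfrak t$ acts on the $i$-th coordinate by a scalar $\gamma_i(H)$, linear in $H$. Since $\mathfrak t\subset[\mathfrak g,\mathfrak g]$, we have $\sum_i\gamma_i=0$.

**Definition (1.4)** *For $0\ne x\in V_k$ and $H\in\mathfrak t$, put*

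$$\mu(x,H)=\max\{\gamma_i(H)\mid z_i(x)\neq0\},\qquad \nu(x,H)=r(H)-\sum_{i=1}^n\bigl(\gamma_i(H)-\mu(x,H)\bigr)^+.$$

Both functions are continuous and positively homogeneous of degree one in $H$. They depend on $x$ only through the set $\{i\mid z_i(x)\ne0\}$.

## §2 $D_4$, $E_6$, $D_5$, $E_7$ cases

Throughout this section, $(G,V)$ is any of the four spaces.

**Theorem (2.1)** *Let $\Phi$ be a Schwartz–Bruhat function and $\Omega\subset G^0_{\mathbb A}$ a compact set. For every real $N>n$ there is $\delta>0$ such that*

$$\sum_{x\in L_0}|\Phi(\underline\lambda\,\omega\,t(H)x)|\ll\lambda^{-N}e^{(1-\delta)r(H)}\tag{2.2}$$

*uniformly for $\lambda>0$, $\omega\in\Omega$, $H\in\mathfrak t$. Consequently, $Z(\Phi,s)$ converges absolutely and locally uniformly for $\mathrm{Re}(s)>n$, and $Z_+(\Phi,s)$ is entire.*

*Proof.* We first study $\mu$ and $\nu$ for a fixed $H\neq0$. For $m\in\mathbb R$, let $\mathfrak g_m\subset\mathfrak g$ and $V_m\subset V_{\mathbb C}$ be the $m$-eigenspaces of $H$. We write $\mathfrak g_{\le m}$, $V_{<m}$, etc. for the corresponding sums of eigenspaces. Then

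$$\mathfrak g_aV_b\subset V_{a+b},\qquad r(H)=\sum_{m>0}m\dim\mathfrak g_m=-\sum_{m<0}m\dim\mathfrak g_m.\tag{2.3}$$

**Lemma (2.4)** *Suppose that $x\in L_0$, $H\neq0$ and $\mu(x,H)\le0$. Then:*

(1) $\mu(x,H)=0$.

(2) $H+Y\in\mathfrak g_x$ *for some* $Y\in\mathfrak g_{<0}$.

(3) $\mathfrak g_x\not\subset\mathfrak g_{\le0}$.

*Proof.* By assumption $x\in V_{\le0}$. Its component $x_0\in V_0$ is the limit of $\exp(\tau H)x$ as $\tau\to+\infty$. Every factor of $\exp(\tau H)$ has determinant one, so $P(x_0)=P(x)\ne0$. In particular $x_0\neq0$, which proves (1).

By Lemma (1.1), $\mathfrak gx_0=V_{\mathbb C}$. Comparing eigenvalues, we get $\mathfrak g_mx_0=V_m$ for all $m$. For $Y\in\mathfrak g_m$ we have $Yx\equiv Yx_0\pmod{V_{<m}}$. Induction over the eigenvalues, starting from the lowest, therefore gives $\mathfrak g_{<0}x=V_{<0}$. Since $-Hx\in V_{<0}$, this proves (2).

Let $Q\subset G$ be the subgroup in which the $(j,l)$-entry of the $p$-th factor vanishes whenever $H_{pj}>H_{pl}$. It is a parabolic subgroup defined over $k$, with complex Lie algebra $\mathfrak g_{\le0}$. The character

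$$\psi(q)=\det\bigl(\mathrm{Ad}(q)\mid\mathfrak g_{\le0}\bigr)$$

of $Q$ is defined over $k$ and is trivial on $\widetilde T$. Since $\mathrm{ad}\,Y$ lowers eigenvalues, (2.3) gives $d\psi(H+Y)=-r(H)\neq0$. If $\mathfrak g_x\subset\mathfrak g_{\le0}$, then $G_x^0\subset Q$. By (2), $\psi$ would then define a non-trivial $k$-rational character of $G_x^0/\widetilde T$, contrary to $x\in L_0$. This proves (3).

Q.E.D.

**Proposition (2.5)** *There is $c>0$ such that, for all $x\in L_0$ and $H\in\mathfrak t$,*

$$\mu(x,H)\ge0,\qquad\nu(x,H)\ge0,\qquad\mu(x,H)+\nu(x,H)\ge c\,r(H).$$

*Proof.* We may assume $H\ne0$. Write $\mu,\nu$ for the values at $(x,H)$. Lemma (2.4)(1) shows that $\mu\ge0$.

The map $X\mapsto Xx$ sends $\mathfrak g$ onto $V_{\mathbb C}$, and it sends $\mathfrak g_{\le m}$ into $V_{\le m+\mu}$. So for each $m\geq0$ it induces a surjection

$$\mathfrak g/\mathfrak g_{\le m}\longrightarrow V_{\mathbb C}/V_{\le m+\mu}.$$

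The kernel has dimension $\kappa(m)=\dim\mathfrak g_{>m}-\dim V_{>m+\mu}$. Integrating this step function gives

$$\int_0^\infty\kappa(m)\,dm=r(H)-\sum_i(\gamma_i(H)-\mu)^+=\nu.$$

Hence $\nu\ge0$. If $\mu=0$, then $\kappa(0)>0$ by Lemma (2.4)(3). As $\kappa$ is constant on some interval $[0,\epsilon)$, we then have $\nu>0$.

Thus $\mu+\nu>0$ for all $H\neq0$. As $x$ varies, only finitely many continuous functions $H\mapsto\mu(x,H)+\nu(x,H)$ occur. Take $c$ to be their least value on the compact set $r(H)=1$.

Q.E.D.

We now prove (2.2), assuming as we may that $L_0$ is non-empty. Given $H$, choose $x^*\in L_0$ minimizing $\mu(\,\cdot\,,H)$. This is possible because only finitely many values occur. Put

$$\mu=\mu(x^*,H),\qquad\nu=\nu(x^*,H),\qquad u=\lambda e^{\mu},\qquad a_i=\lambda e^{\gamma_i(H)}.$$

Every $x\in L_0$ then has a coordinate $z_i(x)\neq0$ with $a_i\ge u$. All implied constants below are independent of $\lambda,\omega,H,x$.

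The element $\underline\lambda t(H)$ is trivial at the finite places, and $\Omega$ is compact. So there is a fixed fractional ideal $\mathfrak a$ such that only points with all coordinates in $\mathfrak a$ contribute to (2.2). We regard $\mathfrak a$ as a lattice in $k\otimes_{\mathbb Q}\mathbb R\cong\mathbb R^D$, with a Euclidean norm $\|\cdot\|$. At infinity, $\underline\lambda t(H)x$ has coordinates $a_i^{1/D}z_i(x)$. Non-zero elements of $\mathfrak a$ have norm bounded below, so one of these coordinates has norm $\gg u^{1/D}$. The rapid decrease of $\Phi$, which is uniform under translation by $\Omega$, now gives

$$|\Phi(\underline\lambda\,\omega\,t(H)x)|\ll\max(1,u)^{-N}\prod_{i=1}^n\bigl(1+a_i^{1/D}\|z_i(x)\|\bigr)^{-D-1}.$$

For $a>0$ we have

$$\sum_{z\in\mathfrak a}\bigl(1+a^{1/D}\|z\|\bigr)^{-D-1}\ll\max(1,a^{-1})=a^{-1}\max(1,a),$$

by comparison with an integral when $a\le1$ and by monotonicity when $a\ge1$. Moreover,

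$$\prod_ia_i=\lambda^n,\qquad\max(1,a_i)\le\max(1,u)\,e^{(\gamma_i(H)-\mu)^+}.$$

Summing over the coordinates, and then using $N>n$, we obtain

$$\begin{aligned}
\sum_{x\in L_0}|\Phi(\underline\lambda\,\omega\,t(H)x)|
&\ll\lambda^{-n}\max(1,u)^{n-N}e^{r(H)-\nu}\\
&\le\lambda^{-n}u^{n-N}e^{r(H)-\nu}
=\lambda^{-N}e^{r(H)-\nu-(N-n)\mu}.
\end{aligned}$$

By Proposition (2.5), this proves (2.2) with $\delta=c\min(1,N-n)$.

Since $r$ is a norm, (1.3) and (2.2) give, for every $N>n$,

$$\int_{G^0_{\mathbb A}/G_k}\sum_{x\in L_0}|\Phi(\underline\lambda gx)|\,dg\ll\lambda^{-N}\int_{\mathfrak t_+}e^{-\delta r(H)}\,dH\ll\lambda^{-N}.$$

Let $\sigma_1\le\mathrm{Re}(s)\le\sigma_2$. On the part $\lambda\ge1$ of (1.2), take $N>\max(n,\sigma_2)$. This shows that $Z_+(\Phi,s)$ converges absolutely and uniformly in every vertical strip, so it is entire. If $\sigma_1>n$, take $n<N<\sigma_1$ on the part $\lambda\le1$. This gives the assertion about $Z(\Phi,s)$, and Theorem (2.1) is proved.

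Q.E.D.

On the Siegel set, (2.2) says that the incomplete theta series multiplied by $t^{-2\rho}$ is $O(\lambda^{-N}t^{-2\delta\rho})$. The exponent $-2\delta\rho$ is a combination of the simple roots with strictly negative coefficients. So we have also obtained the type of pointwise estimate that [11] establishes for use in Shintani's lemma.

## §3 Stable points in the $D_4$, $E_6$ cases

This section is not needed for convergence. In the terminology of [11], $x\in V_k$ is *$k$-stable* if the convex hull of $\{\gamma_i\mid z_i(gx)\ne0\}$ has the origin in its interior for every $g\in G_k$. Equivalently, $x\ne0$ and $\mu(gx,H)>0$ for all $g\in G_k$ and all $H\ne0$.

**Theorem (3.1)** *In cases* (1), (2), *a point of $V_k$ is $k$-stable if and only if it belongs to $L_0$.*

*Proof.* We first check that $\mathfrak g_x$ is abelian for $x\in V^{\rm ss}_{\mathbb C}$. By Lemma (1.1) it has dimension $\dim G-n=4$, and it suffices to find one point of $V^{\rm ss}_{\mathbb C}$ fixed by a four-dimensional torus. In case (1), the pencil $\mathrm{diag}(v_1,v_2)$ is fixed by $(a,(ab)^{-1},b)$ for diagonal $a,b$. In case (2), the point $(I,\mathrm{diag}(1,2,3))$ is fixed by $(a,(ba)^{-1},bI_2)$ for diagonal $a$ and scalar $b$.

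Suppose that $x\in L_0$ and $\mu(x,H)\le0$ for some $H\ne0$. By Lemma (2.4), $\mathfrak g_x$ contains an element $H+Y$ with $Y\in\mathfrak g_{<0}$. It also contains an element $X$ whose highest non-zero component $X_m\in\mathfrak g_m$ has $m>0$. The $\mathfrak g_m$-component of $[H+Y,X]$ is then $mX_m\ne0$, which is impossible. Since $L_0$ is $G_k$-invariant, all its points are $k$-stable.

For the converse we use, as [11] does, the description of Wright and Yukie [8]: in cases (1), (2), $L_0$ is the set of $x$ for which $F_x$ is irreducible over $k$. Let $0\ne x\in V_k\setminus L_0$. As $d\le3$, the form $F_x$ has a zero in $\mathbb P^1(k)$. After acting by $G_k$, we may assume that $x_1$ is singular, and then that its first row and first column vanish. Put $h=\mathrm{diag}(d-1,-1,\dots,-1)$.

If the $(1,1)$-entry of $x_2$ is zero, take $H=(h,h,\mathrm{diag}(1,-1))$. The non-zero coordinates of $x$ have weights among $-1$, $d-3$, $-3$, so $\mu(x,H)\le0$.

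Otherwise, use that entry to clear the rest of the first row and first column of $x_2$. This leaves $x_1$ unchanged. The resulting point is killed by $H=(h,-h,0)$, so $\mu=0$ there. In either case $x$ is not $k$-stable.

Q.E.D.
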